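\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{hypothesis}{Hypothesis}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wv}{\lfloor v\rceil}
\newcommand{\wxi}{\lfloor \xi\rceil}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[A short proof of the quantitative fluid approximation]
{A Short Proof of the Quantitative Fluid Approximation in Transport Theory}
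\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bouin and Mouhot proved that, under four abstract hypotheses, a linear kinetic equation is approximated at large scales by a standard or fractional heat equation, with explicit coefficient and error. We give a short proof of this theorem, for the same parameters and the same initial data. The construction of the `fluid mode' through spectral projections is replaced by one scalar equation, which a single test function shows to be a small perturbation of $z=0$. The same test function bounds the eigenvalue. The proof uses no compactness, dispenses with one of the pointwise assumptions on the mode, and ends with one explicit inequality for the error.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Particles that fly freely and collide with a fixed background are described by
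\[
\partial_t f+v\cdot\nabla_x f=\mathcal L f,\qquad (x,v)\in\R^d\times\R^d,
\]
where $\mathcal L$ acts on $v$ and has an equilibrium $\cM(v)$. Scattering, Fokker-Planck and L\'evy-Fokker-Planck operators are the usual examples. At large scales the particles diffuse, and the diffusion is fractional if the tail of $\cM$ is heavy enough. Bouin and Mouhot \cite[Theorem~1.4]{BM} obtained all these limits from one abstract theorem, of which we give a simpler proof.

Put $h=f/\cM$ and $Lh=\cM^{-1}\mathcal L(\cM h)$. On the space scale $1/\eps$ and the time scale $1/\theta(\eps)$, with $\theta$ given in \eqref{eq:theta} below, the equation reads
\begin{equation}\label{eq:kin}
\theta(\eps)\,\partial_t h_\eps+\eps\, v\cdot\nabla_x h_\eps=Lh_\eps .
\end{equation}
Fix $\alpha\in[0,+\infty]$ and $\beta\in\R$ with $\alpha+\beta>0$. We write $\wv=(1+|v|^2)^{1/2}$, $\cM_\beta=\wv^{-\beta}\cM$ and
\[
\|h\|_k^2=\int|h|^2\wv^k\cM,\qquad
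\langle g,h\rangle=\int g\bar h\,\cM,\qquad
(g,h)=\int g\bar h\,\cM_\beta .
\]
The integrals are in $v$, and also in $x$ for functions of $(x,v)$. The space $\cH=L^2_v(\cM_\beta)$ has scalar product $(\cdot,\cdot)$ and norm $\|\cdot\|_{-\beta}$. For $\sigma\in\Sph$ we set
\[
A=\wv^\beta L,\qquad V=(v\cdot\sigma)\wv^\beta,\qquad \cP h=(h,1).
\]
The operator $A$ on $\cH$ is unitarily equivalent to the operator $\tilde L$ of \cite{BM}, and $\|Ah\|_{-\beta}=\|Lh\|_\beta$. In this notation the hypotheses of \cite{BM} are as follows.

\begin{hypothesis}[Equilibria]\label{h1}
One has $\int\cM_\beta\dd v=1$. If $\alpha<\infty$, then $\cM=c_{\alpha,\beta}\wv^{-d-\alpha}$. If $\alpha=\infty$, then $\cM$ is smooth, positive and radial, and decays faster than every power.
\end{hypothesis}

\begin{hypothesis}[Weighted coercivity]\label{h2}
The real operator $L$ acts on $v$ only and commutes with rotations (with $v\mapsto-v$ if $d=1$). The operator $A$ is closed and densely defined on $\cH$, $A1=A^*1=0$, and there is $\lambda>0$ such that
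\[
-\Re(Ah,h)\ge\lambda\|h-\cP h\|_{-\beta}^2\qquad\text{for all }h\in\operatorname{Dom}(A).
\]
\end{hypothesis}

\begin{hypothesis}[Collisions at large velocities]\label{h3}
Let $0\le\chi\le1$ be smooth and radial, equal to $1$ on the ball $B_1$ and to $0$ outside $B_2$, and let $\chi_K=\chi(\cdot/K)$. If $\alpha\le2+\beta$, then for large $K$
\[
\|A\chi_K\|_{-\beta}\lesssim K^{-\frac{\alpha+\beta}2},\qquad
\|A(V\chi_K)\|_{-\beta}\lesssim
\begin{cases}
K^{\frac{2+\beta-\alpha}2}&\text{if }\alpha<2+\beta,\\
(\ln K)^{\frac12}&\text{if }\alpha=2+\beta .
\end{cases}
\]
\end{hypothesis}

We make precise how the equations are understood. For $\eta\ge0$ let
\[
S_\eta=-A+i\eta V\qquad\text{on}\qquad
\cD=\{\varphi\in\operatorname{Dom}(A):\ \wv^{1+\beta}\varphi\in\cH\}.
\]
For $\psi,G\in\cH$, the equation $S_\eta^*\psi=G$ means that $(\psi,S_\eta\varphi)=(G,\varphi)$ for all $\varphi\in\cD$. At the frequency $\xi=|\xi|\sigma$, and with $\eta=\eps|\xi|$, equation \eqref{eq:kin} becomes $\theta(\eps)\partial_t\hat h_\eps=-\wv^{-\beta}S_\eta\hat h_\eps$. The transport term is skew-symmetric, so multiplying and integrating gives
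\begin{gather}
\Re(S_\eta^*\psi,\psi)\ge\lambda\|\psi-\cP\psi\|_{-\beta}^2,\label{eq:W1}\\
\theta(\eps)\|h_\eps(t)\|_0^2+2\lambda\int_0^t\|h_\eps-\cP h_\eps\|_{-\beta}^2\dd s\le\theta(\eps)\|h_\eps(0)\|_0^2,\label{eq:W2}\\
\theta(\eps)\big\langle\hat h_\eps(t)-\hat h_\eps(0),\psi\big\rangle=-\int_0^t(\hat h_\eps,S_\eta^*\psi)\dd s
\qquad\text{if }\|\psi\|_0+\|\psi\|_\beta<\infty .\label{eq:W3}
\end{gather}
These three operations are applied to weak solutions in \cite[Sections~3.1, 2.1 and 2.2]{BM}, with no discussion of domains. We likewise regard them as part of the notion of weak solution.

The diffusion exponent is $\zeta=2$ if $\alpha\ge2+\beta$ and $\zeta=\frac{\alpha+\beta}{1+\beta}$ otherwise. The scaling functions are
\begin{equation}\label{eq:theta}
\Theta(\eta)=\begin{cases}\eta^\zeta&\text{if }\alpha\ne2+\beta,\\ \eta^2|\ln\eta|&\text{if }\alpha=2+\beta,\end{cases}
\qquad
\theta(\eta)=\begin{cases}\Theta(\eta)&\text{if }\alpha>0,\\ \Theta(\eta)/|\ln\eta|&\text{if }\alpha=0.\end{cases}
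\end{equation}
Throughout, $\eta$ and $\eps$ are small. The thresholds, and the constants hidden in $\lesssim$, $\approx$ and $O(\cdot)$, depend only on the data in the hypotheses and on the final time $T$.

\begin{lemma}[Construction of the fluid mode]\label{lem:mode}
Assume Hypotheses~\ref{h1}--\ref{h3}. For small $\eta>0$ there is exactly one pair $\phi_\eta\in\cH$, $\mu(\eta)\in\mathbb C$ with $|\mu(\eta)|<\lambda/2$ and
\begin{equation}\label{eq:mode}
S_\eta^*\phi_\eta=\mu(\eta)\phi_\eta,\qquad\cP\phi_\eta=1 .
\end{equation}
The number $\mu(\eta)$ is real and independent of $\sigma$, and
\begin{equation}\label{eq:size}
\|\phi_\eta-1\|_{-\beta}^2\lesssim\mu(\eta)\lesssim\Theta(\eta).
\end{equation}
\end{lemma}

Written out, \eqref{eq:mode} is $-L^*\phi_\eta-i\eta(v\cdot\sigma)\phi_\eta=\mu(\eta)\wv^{-\beta}\phi_\eta$, so $\phi_\eta$ is the fluid mode of \cite{BM}. The last hypothesis concerns this mode. If $\alpha\le2+\beta$, then $1+\beta>0$, and we put
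\[
R=\eta^{-\frac1{1+\beta}},\qquad\Phi_\eta(u)=\phi_\eta(Ru),\qquad|u|_\eta=(R^{-2}+|u|^2)^{\frac12}.
\]

\begin{hypothesis}[Scaling of the fluid mode]\label{h4}
\leavevmode
\begin{itemize}
\item[(i)] If $\alpha>2+\beta$, then $\|\phi_\eta\|_\ell\lesssim_\ell1$ for every $\ell<\alpha$.
\item[(ii)] If $\alpha\le2+\beta$, then $\Phi_\eta\to\Phi$ in $L^2_{\rm loc}(\R^d\setminus\{0\})$ as $\eta\to0$, and $|\Phi_\eta(u)|\lesssim|u|_\eta^{C\mu(\eta)}$ for some $C>0$. In addition:
\begin{itemize}
\item[(a)] if $\alpha=2+\beta$, then $s^{-1-\beta}\Im\Phi(s\,\cdot)\to\Omega$ in $L^1(\Sph)$ as $s\to0^+$, and for some $\mathfrak a(\eta)\to0$
\[
\Big|\int_{1/R\le|u|\le1}(u\cdot\sigma)\Im(\Phi_\eta-\Phi)\,|u|_\eta^{-d-\alpha}\dd u\Big|\le\mathfrak a(\eta)|\ln\eta|;
\]
\item[(b)] if $\alpha\le\beta$, then $\int_{|u|\ge1}|\Phi_\eta|^2|u|_\eta^{\beta-\alpha-d}\dd u\lesssim1$.
\end{itemize}
\end{itemize}
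\end{hypothesis}

In \cite{BM}, part (ii) also contains a pointwise bound on $\Im\Phi_\eta$, which we do not need.

\begin{lemma}[Scaling of the eigenvalue]\label{lem:mu}
Under Hypotheses~\ref{h1}--\ref{h4}, $\mu(\eta)/\Theta(\eta)$ tends to a limit $\mu_0>0$ as $\eta\to0$, at the rate \eqref{eq:rate1}, \eqref{eq:rate2} or \eqref{eq:rate3}. Its value is
\[
\mu_0=\begin{cases}
\displaystyle\int_{\R^d}(v\cdot\sigma)F\cM\dd v,\quad F=\lim_{\eta\to0}\frac{\Im\phi_\eta}\eta,&\text{if }\alpha>2+\beta,\\[3mm]
\displaystyle c_{\alpha,\beta}\lim_{K\to\infty}\int_{\R^d}\chi_K(u)\,(u\cdot\sigma)\Im\Phi(u)\,|u|^{-d-\alpha}\dd u&\text{if }\alpha<2+\beta,\\[3mm]
\displaystyle\frac{c_{\alpha,\beta}}{1+\beta}\int_{\Sph}(\sigma\cdot\sigma')\,\Omega(\sigma')\dd\sigma'&\text{if }\alpha=2+\beta.
\end{cases}
\]
\end{lemma}

Let $\gamma=\frac{\beta-\alpha}{2(1+\beta)}$ if $\alpha<\beta$, and $\gamma=0$ otherwise.

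\begin{lemma}[Diffusion coefficient]\label{lem:kappa}
Under Hypotheses~\ref{h1}--\ref{h4}, $\|\phi_\eta\|_0$ is finite and
\begin{equation}\label{eq:beta}
\|\phi_\eta\|_\beta\lesssim\eta^{-\gamma}\quad\text{if }\alpha\ne\beta,\qquad
\|\phi_\eta-\one_{B_R}\|_\beta\lesssim1\quad\text{if }\alpha=\beta .
\end{equation}
The mass $N(\eta)=\langle1,\phi_\eta\rangle$ is real and independent of $\sigma$, and for some $p>0$
\begin{equation}\label{eq:N}
N(\eta)=\begin{cases}
n_0+O(\eta^p),\quad n_0=\|\cM\|_{L^1},&\text{if }\alpha>0,\\[1mm]
n_0|\ln\eta|+O(1),\quad n_0=c_{0,\beta}|\Sph|/(1+\beta),&\text{if }\alpha=0.
\end{cases}
\end{equation}
Hence $\mu(\eta)/N(\eta)\sim\kappa\,\theta(\eta)$ as $\eta\to0$, where $\kappa:=\mu_0/n_0>0$.
\end{lemma}

The error estimate involves the Fourier multiplier $W(\xi)=(|\xi|/\wxi)^\gamma$, the rate
\[
\delta(\eps)=\sup_{0<\eta\le\sqrt\eps}\Big|\frac{\mu(\eta)}{\kappa\,\theta(\eta)N(\eta)}-1\Big|
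+\begin{cases}\eps^{\zeta/4}&\text{if }\alpha\notin\{0,2+\beta\},\\ |\ln\eps|^{-1}&\text{if }\alpha\in\{0,2+\beta\},\end{cases}
\]
which tends to zero, and the factor $\Gamma(\eps)\ge1$ defined by the first row of this table:
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|cccc}
&\alpha>\beta&\alpha=\beta&0<\alpha<\beta&\alpha=0\\ \hline
\Gamma(\eps)&1&|\ln\eps|^{\frac12}&\eps^{-\gamma}&\eps^{-\gamma}|\ln\eps|^{-1}\\
\Gamma(\eps)^{-1}\theta(\eps)^{-\frac12}&\theta(\eps)^{-\frac12}&\eps^{-\frac\beta{1+\beta}}|\ln\eps|^{-\frac12}&\eps^{-\frac\alpha{1+\beta}}&|\ln\eps|^{\frac32}
\end{array}
\]

\begin{theorem}[Fluid approximation]\label{thm}
Assume Hypotheses~\ref{h1}--\ref{h4} and let $T>0$. Let $h_\eps\in L^\infty_t(\R_+;L^2_{x,v}(\cM))$ be a weak solution of \eqref{eq:kin}, and $r_\eps=\cP h_\eps$. Let $r$ solve
\[
\partial_tr=-\kappa(-\Delta_x)^{\zeta/2}r,\qquad r(0)\in H^{-\zeta}(\R^d).
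\]
Then, for small $\eps$,
\begin{equation}\label{eq:main}
\begin{aligned}
\big\|W(|\nabla_x|)(h_\eps-r)\big\|_{L^2_t([0,T];H^{-\zeta}_xL^2_v(\cM_\beta))}
&\lesssim\Gamma(\eps)\Big(\theta(\eps)^{\frac12}\|h_\eps(0)\|_0+\|h_\eps(0)-r_\eps(0)\|_{-\beta}\Big)\\
&\quad+\|r_\eps(0)-r(0)\|_{H^{-\zeta}}+\delta(\eps)\|r(0)\|_{H^{-\zeta}}.
\end{aligned}
\end{equation}
In particular the left-hand side tends to zero if
\begin{equation}\label{eq:data}
\|h_\eps(0)\|_0=o\big(\Gamma^{-1}\theta^{-\frac12}\big),\qquad
\|h_\eps(0)-r_\eps(0)\|_{-\beta}=o\big(\Gamma^{-1}\big),\qquad
r_\eps(0)\to r(0)\text{ in }H^{-\zeta}.
\end{equation}
\end{theorem}

The rate $\delta(\eps)$ is bounded explicitly by \eqref{eq:N} and \eqref{eq:rate1}, \eqref{eq:rate2}, \eqref{eq:rate3}. It is polynomial if $\alpha>2+\beta$. In the other cases it depends, as in \cite{BM}, on the rates in Hypothesis~\ref{h4}. When these are polynomial, $\delta(\eps)$ is polynomial for $0<\alpha<2+\beta$ and logarithmic for $\alpha\in\{0,2+\beta\}$.

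By the table, \eqref{eq:data} is exactly the assumption of \cite{BM} on the initial data. We thus recover all of \cite[Theorem~1.4]{BM}, with two slips corrected (see Section~\ref{sec:rem}). For $\alpha=\beta$, the logarithmic multiplier printed there has to be replaced by a bounded one, and we show that none is needed. For $\alpha=0$, our $\kappa$ is the limit that defines $\kappa$ in \cite{BM}, but the closed formula given there omits a factor $c_{0,\beta}^{-1}$.

Let us place the argument among earlier works. Fractional limits were derived for scattering operators in \cite{MMM,JKO} and for Fokker-Planck operators in \cite{LP,FT}. Rates uniform in time are proved in \cite{CMT} for models with a representation formula. The spectral approach goes back to Nicolaenko \cite{Ni} and Ellis and Pinsky \cite{EP}, and was brought to heavy tails by Lebeau and Puel \cite{LP}. From \cite{BM} we keep the plan of testing the equation against the fluid mode, the error terms $E_1$ and $E_2$, the test functions $\chi_R$ and $V\chi_R$, and the rescaled identity from which $\mu_0$ is read. We use none of its results.

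The main simplification is in Lemma~\ref{lem:mode}, the longest step of \cite{BM}. There the resolvent is estimated in two regions of the complex plane, and two spectral projections are then compared in three stages. We add $\lambda\cP$ to the operator, which makes it coercive and leaves a scalar equation for $\mu$. The reduction itself is classical: it is the Weinstein-Aronszajn determinant \cite[Chapter~IV, \S6]{Ka}. Finite-dimensional reductions are used in \cite{EP,BKM} under a compactness assumption on the collision operator. The closest earlier work is the rank-one penalisation of the Fokker-Planck operator by Dechicha and Puel \cite{DP,De}, inspired by Koch \cite{Ko}, which is solved by compactness and the implicit function theorem. Hypotheses~\ref{h1}--\ref{h3} provide no compactness. Our observation is that none is needed, because one test against a cut-off evaluates the scalar equation up to $O(\Theta^{1/2})$. The size of $\mu$ then comes from the eigenvalue equation itself.

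The remaining steps change in two ways. In Lemma~\ref{lem:mu}, small velocities are controlled by \eqref{eq:size} instead of a pointwise assumption. In Theorem~\ref{thm}, Duhamel's formula is written with the exact decay rate of the mode. Its kernel is then a probability density, and $r_\eps$ does not appear in the source term.

Section~\ref{sec:conv} deduces the theorem from the three lemmas, which are proved in Sections~\ref{sec:mode}, \ref{sec:mu} and \ref{sec:kappa}. Section~\ref{sec:rem} compares our statement with that of \cite{BM}.

\section{Proof of Theorem~\ref{thm} (convergence)}\label{sec:conv}

\subsection{The energy estimate}
Write $\theta,\Gamma,\delta$ for the values of these functions at $\eps$, and $L^2_t=L^2(0,T)$. Set
\[
\rho=\hat r_\eps,\qquad g=\hat h_\eps-\rho,\qquad
\cE(t,\xi)=\|g(t,\xi,\cdot)\|_{-\beta}+\theta^{\frac12}\|\hat h_\eps(t,\xi,\cdot)\|_0 .
\]
By \eqref{eq:W2} and Plancherel's theorem, the norms of $\cE$ in $L^2_{t,\xi}$ and of $\cE(0)$ in $L^2_\xi$ are controlled by the bracket in \eqref{eq:main}. Since $\|\hat h_\eps-\hat r\|_{-\beta}\le\cE+|\rho-\hat r|$ and $W\le1\le\Gamma$, it suffices to prove that for almost every $\xi$
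\begin{equation}\label{eq:goal}
W(\xi)\wxi^{-\zeta}\|\rho-\hat r\|_{L^2_t}
\lesssim\Gamma\big(\|\cE\|_{L^2_t}+\cE(0)\big)+\wxi^{-\zeta}\big(|\rho(0)-\hat r(0)|+\delta|\hat r(0)|\big).
\end{equation}
We also note that integrating $\rho=\hat h_\eps-g$ over $|v|\le1$ gives $\theta^{1/2}|\rho|\lesssim\cE$.

\subsection{High frequencies}
If $|\xi|>\eps^{-1/2}$, then $\wxi^{-\zeta}\le\eps^{\zeta/2}\le\Gamma\theta^{1/2}$, and so $\wxi^{-\zeta}|\rho|\lesssim\Gamma\cE$. Moreover $\|\hat r\|_{L^2_t}\le(2\kappa|\xi|^\zeta)^{-1/2}|\hat r(0)|\lesssim\delta|\hat r(0)|$. This gives \eqref{eq:goal}.

\subsection{Low frequencies}
Now let $0<|\xi|\le\eps^{-1/2}$, so that $\eta=\eps|\xi|\le\sqrt\eps$. Put
\[
\omega=\frac{\mu(\eta)}{\theta N(\eta)}>0,\qquad E_1=\frac{\langle g,\phi_\eta\rangle}{N(\eta)},\qquad E_2=(g,\phi_\eta).
\]
By \eqref{eq:W3} and \eqref{eq:mode}, the function $y=\langle\hat h_\eps,\phi_\eta\rangle/N(\eta)=\rho+E_1$ solves
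\[
y'=-\omega(\rho+E_2)=-\omega y+\omega(E_1-E_2).
\]
The kernel $\omega e^{-\omega t}$ has integral $1$ on $\R_+$, so Duhamel's formula and Young's inequality yield
\begin{equation}\label{eq:duh}
\|\rho-e^{-\omega t}\rho(0)\|_{L^2_t}\le\sqrt T\,|E_1(0)|+2\|E_1\|_{L^2_t}+\|E_2\|_{L^2_t}.
\end{equation}

By \eqref{eq:size}, $|E_2|\lesssim\cE$. We claim that $W(\xi)|E_1|\lesssim\Gamma\cE$. If $\alpha\ne\beta$, then \eqref{eq:beta} gives
\[
W(\xi)|E_1|\lesssim\frac{|\xi|^\gamma\eta^{-\gamma}}{N(\eta)}\|g\|_{-\beta}\le\frac{\eps^{-\gamma}}{N(\eta)}\,\cE,
\]
and the claim follows from \eqref{eq:N} and $|\ln\eta|\ge\frac12|\ln\eps|$. If $\alpha=\beta$, then $\alpha>0$, and \eqref{eq:beta} gives $|E_1|\lesssim\|g\|_{-\beta}+\int|g|\cM\dd v$. We split this integral at $|v|=\theta^{-1/\alpha}$ and apply the Cauchy-Schwarz inequality to each part:
\[
\int|g|\cM\dd v\lesssim|\ln\theta|^{\frac12}\|g\|_{-\beta}+\theta^{\frac12}\|g\|_0\lesssim\Gamma\cE,
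\]
since $\|g\|_0\lesssim\|\hat h_\eps\|_0+|\rho|$. This proves the claim.

It remains to compare $\omega$ with $\omega_0=\kappa|\xi|^\zeta$. Let $q=\ln\eta/\ln\eps=1+\ln|\xi|/\ln\eps\ge\frac12$. Then $\theta(\eta)/\theta(\eps)=|\xi|^\zeta q^\iota$, where $\iota=1$ if $\alpha=2+\beta$, $\iota=-1$ if $\alpha=0$, and $\iota=0$ otherwise. By the definition of $\delta$,
\[
\Big|\frac\omega{\omega_0q^\iota}-1\Big|\le\delta\le\frac12,\qquad|q^\iota-1|\le2\delta\big|\ln|\xi|\big|.
\]
Hence $|\omega-\omega_0|\lesssim\delta|\xi|^\zeta(1+|\ln|\xi||)$. For $|\xi|\ge1$ we have $q\le1$, and thus also $\omega\gtrsim|\xi|^\zeta$. From $|e^{-\omega t}-e^{-\omega_0t}|\le|\omega-\omega_0|\,te^{-t\min(\omega,\omega_0)}$ we get
\[
\|e^{-\omega t}-e^{-\omega_0t}\|_{L^2_t}\lesssim\delta\,|\xi|^\zeta\big(1+\big|\ln|\xi|\big|\big)\wxi^{-\frac{3\zeta}2}\lesssim\delta .
\]
Therefore $\|e^{-\omega t}\rho(0)-\hat r\|_{L^2_t}\lesssim|\rho(0)-\hat r(0)|+\delta|\hat r(0)|$. With \eqref{eq:duh}, this proves \eqref{eq:goal}.\qed

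\section{Proof of Lemma~\ref{lem:mode} (construction of the fluid mode)}\label{sec:mode}

From now on $\Theta=\Theta(\eta)$, $\mu=\mu(\eta)$ and $\phi=\phi_\eta$.

\subsection{The test function}
Let $\chi_*=1$ if $\alpha>2+\beta$, in which case $\wv^{1+\beta}\in\cH$, and let $\chi_*=\chi_R$ otherwise. Then $\chi_*\in\cD$ and
\begin{equation}\label{eq:test}
\eta^2(V^2,\chi_*)\approx\Theta,\qquad
\|\chi_*-1\|_{-\beta}+\|S_\eta\chi_*\|_{-\beta}\lesssim\Theta^{\frac12},\qquad
(1,S_\eta\chi_*)=0 .
\end{equation}
The identity holds because $A^*1=0$ and $V$ is odd. The estimates are immediate if $\chi_*=1$. If $\chi_*=\chi_R$, they follow from $(V^2,\chi_R)\approx\int_1^Rs^{1+\beta-\alpha}\dd s$ and from
$\|\chi_R-1\|_{-\beta}^2+\|A\chi_R\|_{-\beta}^2\lesssim R^{-\alpha-\beta}\le\Theta$.

\subsection{Existence and uniqueness}\label{ss:exist}
Let $\Re z<\lambda$. By Hypothesis~\ref{h2} and \eqref{eq:W1}, each of the operators $Q=S_\eta+\lambda\cP-\bar z$ and $Q^*=S_\eta^*+\lambda\cP-z$ has a quadratic form whose real part is at least $(\lambda-\Re z)\|\cdot\|_{-\beta}^2$. The usual duality argument shows that $Q^*$ is onto: for $G\in\cH$, the linear form $Q\varphi\mapsto(\varphi,G)$ is well defined and bounded on $Q\cD$, and a vector $\psi$ that represents it solves $Q^*\psi=G$. Thus $Q^*$ has an inverse of norm at most $(\lambda-\Re z)^{-1}$. In particular
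\[
\psi_z=(S_\eta^*+\lambda\cP-z)^{-1}1
\]
is holomorphic in $z$, and $\|\psi_z\|_{-\beta}\le2/\lambda$ for $|z|\le\lambda/2$.

A pair $(\phi,z)$ solves \eqref{eq:mode} if and only if $\phi=\lambda\psi_z$ and $\lambda\cP\psi_z=1$. Test the equation for $\psi_z$ against $\chi_*$:
\[
(\lambda\cP\psi_z-z\psi_z-1,\chi_*)=-(\psi_z,S_\eta\chi_*).
\]
By \eqref{eq:test}, this says that $(\lambda-z)\cP\psi_z=1+O(\Theta^{1/2})$, that is,
\[
(\lambda-z)(\lambda\cP\psi_z-1)=z+O(\Theta^{\frac12})\qquad\text{uniformly for }|z|\le\lambda/2 .
\]
For small $\eta$, Rouch\'e's theorem shows that the left-hand side has exactly one zero $\mu$ in $|z|<\lambda/2$.

Rotating $\phi$ rotates $\sigma$ and preserves $\mu$, while complex conjugation changes $(\sigma,\mu)$ into $(-\sigma,\bar\mu)$. By uniqueness, $\mu$ is independent of $\sigma$ and real. The same holds for $\langle1,\phi\rangle$ whenever this integral converges.

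\subsection{Size of the mode}
By \eqref{eq:W1}, $\lambda\|\phi-1\|_{-\beta}^2\le\mu\|\phi\|_{-\beta}^2$. Since $\|\phi\|_{-\beta}=\lambda\|\psi_\mu\|_{-\beta}\le2$, this is the first inequality of \eqref{eq:size}. Testing \eqref{eq:mode} against $\chi_*$ and using \eqref{eq:test} again, we find
\[
\mu\big(1+O(\Theta^{\frac12})\big)=\mu\,(\phi,\chi_*)=(\phi-1,S_\eta\chi_*)=O\big(\mu^{\frac12}\Theta^{\frac12}\big).
\]
Hence $\mu\lesssim\Theta$.\qed

\section{Proof of Lemma~\ref{lem:mu} (scaling of the eigenvalue)}\label{sec:mu}

Hypothesis~\ref{h4} gives $\|\phi\|_\ell\lesssim1$ for each fixed $\ell<\alpha$ and small $\eta$. In case (ii) this is because $|\phi(v)|\lesssim\wv^{C\mu}$ and $\mu\to0$. Interpolating with \eqref{eq:size} by H\"older's inequality, we obtain for each $k<\alpha$ an exponent $p\in(0,1]$ such that
\begin{equation}\label{eq:mom}
\|\phi-1\|_k\lesssim\eta^p .
\end{equation}

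\subsection{The case $\alpha>2+\beta$}
Here $V\in\cH$ and $1\in\cD$. The function $F=(S_0^*+\lambda\cP)^{-1}V$ exists by Subsection~\ref{ss:exist} and is real. Testing against $1$ gives $\cP F=0$, so $S_0^*F=V$. The remainder $w=\phi-1-i\eta F$ satisfies
\[
S_0^*w=\mu\phi+i\eta V(\phi-1),\qquad\cP w=0 .
\]
By \eqref{eq:W1} and \eqref{eq:mom}, $\|w\|_{-\beta}\lesssim\eta^2+\eta\|\phi-1\|_{2+\beta}\lesssim\eta^{1+p}$. In particular $\Im\phi/\eta\to F$. Testing \eqref{eq:mode} against $1$ gives $\mu=-i\eta(\phi,V)=\eta^2(F,V)-i\eta(w,V)$. Therefore
\begin{equation}\label{eq:rate1}
|\mu/\Theta-\mu_0|\lesssim\eta^p,\qquad\mu_0=(V,F)=(S_0^*F,F)\ge\lambda\|F\|_{-\beta}^2>0 .
\end{equation}

\subsection{Three estimates for $\alpha\le2+\beta$}
We first bound $\mu$ from below. Testing \eqref{eq:mode} against the odd function $\varphi=\eta V\chi_R$ gives
\[
i\eta^2(V^2,\chi_R)=(\phi-1,S_\eta\varphi-\mu\varphi).
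\]
We have $\|\varphi\|_{-\beta}+\|S_\eta\varphi\|_{-\beta}\lesssim\Theta^{1/2}$ by \eqref{eq:test}, Hypothesis~\ref{h3} and the bound $\eta|V|\lesssim1$ on $B_{2R}$. Hence $\Theta\lesssim\mu^{1/2}\Theta^{1/2}$, so any limit of $\mu/\Theta$ is positive.

Next put
\[
a=\frac{\alpha+\beta}2,\qquad b=\frac{2+\beta-\alpha}2,\qquad\Lambda=R^a\Theta^{\frac12},\qquad
j_\eta(u)=c_{\alpha,\beta}\,(u\cdot\sigma)\Im\Phi_\eta(u)\,|u|_\eta^{-d-\alpha}.
\]
Note that $\eta^\zeta=R^{-2a}$, so $\Lambda=1$ if $b>0$ and $\Lambda=|\ln\eta|^{1/2}$ if $b=0$. For $K\ge1$, test \eqref{eq:mode} against $\chi_{KR}$ and take the real part:
\[
\mu-\eta\int(v\cdot\sigma)\chi_{KR}\Im\phi\,\cM\dd v
=\Re\big[\mu\,(\phi,1-\chi_{KR})-(\phi-1,A\chi_{KR})\big]=O\big(\Theta^{\frac12}(KR)^{-a}\big).
\]
In the variable $u=v/R$ this reads
\begin{equation}\label{eq:flux}
\Big|\frac\mu{\eta^\zeta}-\int\chi_K\,j_\eta\dd u\Big|\lesssim\Lambda K^{-a}.
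\end{equation}
In the same variable, \eqref{eq:size} reads $\int|\Phi_\eta-1|^2|u|_\eta^{-d-\alpha-\beta}\dd u\lesssim\Lambda^2$. As $|\Im\Phi_\eta|\le|\Phi_\eta-1|$, the Cauchy-Schwarz inequality gives, for every measurable $U\subset\R^d$,
\begin{equation}\label{eq:CS}
\int_U|j_\eta|\dd u\lesssim\Lambda\Big(\int_U|u|_\eta^{2b-d}\dd u\Big)^{\frac12}.
\end{equation}

\subsection{The case $\alpha<2+\beta$}
Let $j(u)=c_{\alpha,\beta}(u\cdot\sigma)\Im\Phi(u)|u|^{-d-\alpha}$ and $1\le K\le R$. By \eqref{eq:CS}, the integral of $|j_\eta|$ is $O(K^{-b})$ on $B_{1/K}$ and $O(K^b)$ on $B_{2K}$. By Fatou's lemma the same is true of $|j|$, so $I_K=\int\chi_Kj\dd u$ is well defined. On the annulus $\cC_K=\{1/K\le|u|\le2K\}$ we have $1\le|u|_\eta^2/|u|^2\le1+(K/R)^2$, and so
\[
|j_\eta-j|\lesssim(K/R)^2|j_\eta|+|u|^{1-d-\alpha}|\Phi_\eta-\Phi|.
\]
Inserting these bounds in \eqref{eq:flux}, we obtain
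\[
|\mu/\Theta-I_K|\lesssim D(\eta,K):=K^{-\min(a,b)}+K^{2+b}R^{-2}+K^{\alpha+\frac d2}\|\Phi_\eta-\Phi\|_{L^2(\cC_K)}.
\]
Apply this to $K$ and to $K'\ge K$, and let $\eta\to0$. It follows that $|I_K-I_{K'}|\lesssim K^{-\min(a,b)}$. Thus $I_K$ has a limit $\mu_0$, and
\begin{equation}\label{eq:rate2}
|\mu/\Theta-\mu_0|\lesssim\inf_{1\le K\le R}D(\eta,K)\xrightarrow[\eta\to0]{}0 .
\end{equation}
If $\|\Phi_\eta-\Phi\|_{L^2(\cC_K)}\lesssim K^n\eta^m$ for some $m,n>0$, this rate is polynomial: take for $K$ a small power of $1/\eta$.

\subsection{The case $\alpha=2+\beta$}
Let
\[
J(s)=s^{-1-\beta}\int_{\Sph}(\sigma\cdot\sigma')\Im\Phi(s\sigma')\dd\sigma',\qquad
J_0=\int_{\Sph}(\sigma\cdot\sigma')\,\Omega(\sigma')\dd\sigma'.
\]
By Hypothesis~\ref{h4}, $J$ is locally integrable on $(0,1]$ and tends to $J_0$ at $0$. Take $K=1$ in \eqref{eq:flux}. By \eqref{eq:CS}, the regions $|u|\le1/R$ and $1\le|u|\le2$ contribute $O(\Lambda)$. In between, we replace $\Phi_\eta$ by $\Phi$ using Hypothesis~\ref{h4}-(ii)-(a). In polar coordinates this gives
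\[
\frac\mu{\eta^2}=c_{\alpha,\beta}\int_{1/R}^1J(s)\big(1+(Rs)^{-2}\big)^{-\frac{d+\alpha}2}\frac{{\rm d}s}s+O\big(|\ln\eta|^{\frac12}+\mathfrak a(\eta)|\ln\eta|\big).
\]
With $1$ in place of $J$, the integral equals $\ln R+O(1)$, and $\ln R=|\ln\eta|/(1+\beta)$. Hence, with $\mu_0=c_{\alpha,\beta}J_0/(1+\beta)$,
\begin{equation}\label{eq:rate3}
|\mu/\Theta-\mu_0|\lesssim|\ln\eta|^{-\frac12}+\mathfrak a(\eta)+\frac1{\ln R}\int_{1/R}^1|J(s)-J_0|\frac{{\rm d}s}s\xrightarrow[\eta\to0]{}0 .
\end{equation}
This rate is logarithmic as soon as the two rates in Hypothesis~\ref{h4}-(ii)-(a) are at least logarithmic.\qed

\section{Proof of Lemma~\ref{lem:kappa} (the diffusion coefficient)}\label{sec:kappa}

If $\alpha>\beta$, then \eqref{eq:beta} follows from \eqref{eq:mom} with $k=\beta$. If $\alpha\le\beta$, then $\beta>0$ and $\Theta=R^{-\alpha-\beta}$. We use \eqref{eq:size} inside $B_R$ and Hypothesis~\ref{h4}-(ii)-(b) outside:
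\[
\|\phi-\one_{B_R}\|_\beta^2\lesssim R^{2\beta}\|\phi-1\|_{-\beta}^2+R^{\beta-\alpha}\int_{|u|\ge1}|\Phi_\eta|^2|u|_\eta^{\beta-\alpha-d}\dd u\lesssim R^{\beta-\alpha}=\eta^{-2\gamma}.
\]
Since $\|\one_{B_R}\|_\beta^2\lesssim R^{\beta-\alpha}$ when $\alpha<\beta$, this proves \eqref{eq:beta}. In all cases $\|\phi\|_\beta<\infty$, so the integral $N(\eta)$ converges absolutely. It is real and independent of $\sigma$ by Subsection~\ref{ss:exist}.

If $\alpha>0$, then \eqref{eq:mom} with $k=0$ gives $\|\phi\|_0<\infty$ and $|N(\eta)-n_0|\le\|1\|_0\|\phi-1\|_0\lesssim\eta^p$. If $\alpha=0$, then $\|\phi\|_0\le\|\phi\|_\beta<\infty$ and
\[
\Big|N(\eta)-\int_{B_R}\cM\dd v\Big|\le\|\phi-1\|_{-\beta}\|\one_{B_R}\|_\beta+\|1-\one_{B_R}\|_{-\beta}\|\phi-\one_{B_R}\|_\beta\lesssim R^{-\frac\beta2}R^{\frac\beta2}=1 .
\]
As $\int_{B_R}\cM\dd v=c_{0,\beta}|\Sph|\ln R+O(1)$, we obtain \eqref{eq:N}. The last assertion follows from Lemma~\ref{lem:mu} and \eqref{eq:theta}.\qed

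\section{Remarks on the statement}\label{sec:rem}

\subsection{The multiplier when $\alpha=\beta$}
In this case \cite[Theorem~1.4]{BM} is printed with the multiplier $|\ln\frac{2|\xi|}{1+|\xi|}|$, while its proof uses the reciprocal, in order to damp the frequencies near $0$. Theorem~\ref{thm} has $W=1$, so it gives convergence with every bounded multiplier.

Taken literally, the two multipliers of \cite{BM} are unbounded, near $\xi=0$ and near $|\xi|=1$ respectively, and convergence then fails. Indeed, let $m$ be either of them. Choose $h_\eps(0)=q_\eps(x)$ with $\|q_\eps\|_{L^2}=\eps$ and $\hat q_\eps$ supported in $\{|\xi|\le2,\ m(\xi)\ge1/\eps\}$. Then \eqref{eq:data} holds with $r=0$. But \eqref{eq:main}, applied with $r(0)=q_\eps$, shows that $h_\eps$ is within $o(\eps)$ of a function with the same Fourier support as $q_\eps$ and with norm $\gtrsim\eps$. So $m(|\nabla_x|)h_\eps$ has norm $\gtrsim1$.

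\subsection{The coefficient when $\alpha=0$}
In \cite[Lemma~1.3]{BM}, $\kappa$ is defined as the limit of $\mu(\eps|\xi|)|\xi|^{-\zeta}/(\theta(\eps)N(\eps|\xi|))$. By Lemma~\ref{lem:kappa} this is our $\kappa$. For $\alpha=0$ its value is
\[
\kappa=\frac{1+\beta}{|\Sph|}\lim_{K\to\infty}\int_{\R^d}\chi_K(u)\,(u\cdot\sigma)\Im\Phi(u)\,|u|^{-d}\dd u .
\]
The factor $c_{0,\beta}$ in \eqref{eq:N} appears at the end of the proof of \cite[Lemma~5.1]{BM} but not in its statement, which explains the different closed formula given there.

\subsection{Concrete models}
The hypotheses are checked for scattering, Fokker-Planck and L\'evy-Fokker-Planck operators in \cite[Sections~6--8]{BM}. That verification is separate from the abstract theorem, and we do not repeat it.

\end{document}
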